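# Common tangent flats of every dimension to separated convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castillo, Doolittle and Samper proved that the hyperplanes supporting $m\le d$ strongly separated convex bodies in $\mathbb R^d$ from one side form a sphere $S^{d-m}$. We extend this to flats of every dimension $k$, with no smoothness or strict convexity assumption. For $m\le k+1$, the common tangent $k$-flats form an explicit bundle with fibre $(S^{d-k-1})^m$ over a Grassmannian. We also determine the whole space of $k$-transversals, stratified by tangency, and show that the arrangement of tangent flats is ambient isotopic to that of $m$ small balls. The main tool is a topological implicit function theorem for minimax values.

## 1. Introduction

A *convex body* is a compact convex subset of $\mathbb R^d$ with nonempty interior. Fix $0\le k\le d-1$. Let $G$ be the manifold of affine $k$-flats in $\mathbb R^d$, which has dimension $(k+1)(d-k)$. A flat $L$ has one of three *positions* relative to a convex body $K$:

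- $L$ *cuts* $K$ if it meets the interior of $K$;
- $L$ is *tangent* to $K$ if it meets $K$ but not its interior, or equivalently, if it meets $K$ and lies in a supporting hyperplane;
- $L$ *misses* $K$ otherwise.

A *$k$-transversal* of a family is a $k$-flat meeting every member.

Convex bodies $K_1,\dots,K_m$ are *strongly separated* if, for each $I\subseteq[m]$, some hyperplane strictly separates $\bigcup_{i\in I}K_i$ from $\bigcup_{i\notin I}K_i$. Any points $q_i\in K_i$ are then affinely independent, since in an affine dependence the points with positive coefficients cannot be strictly separated from the others. In particular, there are no $k$-transversals when $m>k+1$.

### Previous results

For strongly separated families, the following is known about hyperplanes.

- For $m=d$ there are exactly $2^d$ common tangent hyperplanes (Bisztriczky [Bi]; see also [C+, LHK]).
- For $m\le d$ *strictly convex* bodies, the common tangent hyperplanes with all bodies on one side form a sphere $S^{d-m}$ (Cappell, Goodman, Pach, Pollack, Sharir and Wenger [C+]).
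- Kincses [Ki] proved the analogue for hyperplanes cutting off prescribed volume fractions, again for strictly convex bodies. The case $m=d$ of that problem is due to Bárány, Hubard and Jerónimo [BHJ].
- Castillo, Doolittle and Samper [CDS] removed strict convexity from the theorem of [C+]. This is the result we improve.

For flats of higher codimension there are enumerative results on tangents to quadrics and to random convex hypersurfaces [ST, KL]. There are also results on the homology of spaces of transversals [BM, CGH, JT]. I know of no earlier determination of the homeomorphism type of the space of common tangents to several general convex bodies when $k<d-1$.

### New results

Let $\mathrm{Gr}_c(\mathbb R^e)$ be the Grassmannian of $c$-dimensional linear subspaces of $\mathbb R^e$.

**Theorem A.** *Let $1\le m\le k+1\le d$, and let $K_1,\dots,K_m$ be strongly separated convex bodies in $\mathbb R^d$. There is a homeomorphism from their space of $k$-transversals onto*

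$$
\mathcal M=\bigl\{(V,w_1,\dots,w_m):\ V\in \mathrm{Gr}_{d-k}(\mathbb R^{d-m+1}),\ w_i\in V,\ |w_i|\le 1\bigr\}
$$

*under which a flat is tangent to $K_i$ if and only if $|w_i|=1$.*

*In particular, the common tangent $k$-flats form a closed manifold of dimension $(k+1)(d-k)-m$. It is homeomorphic to the $m$-fold fibre product of the tautological sphere bundle over $\mathrm{Gr}_{d-k}(\mathbb R^{d-m+1})$.*

*If $k=d-1$, a common tangent hyperplane has $K_i$ and $K_j$ on the same side if and only if $w_i=w_j$.*

Since there are no transversals for $m>k+1$, this settles all values of $d,k,m$. The two extreme cases are as follows.

1. **Hyperplanes, $k=d-1$.** The tangents with all bodies on one side correspond to $w_1=\dots=w_m\in S^{d-m}$. This is the main theorem of [CDS], which our proof does not use. Theorem A also identifies the whole space of transversal hyperplanes with $(S^{d-m}\times[-1,1]^m)/\{\pm1\}$. The tangency conditions correspond to the faces of the cube.

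2. **Flats of the least possible dimension, $k=m-1$.** The transversals form a product of closed balls $(D^{d-k})^{k+1}$, and the common tangents form $(S^{d-k-1})^{k+1}$. For example, the lines tangent to any two disjoint convex bodies in $\mathbb R^d$ form $S^{d-2}\times S^{d-2}$.

We deduce Theorem A from an isotopy theorem that needs much less than separation. Write $\hat q=(q,1)\in\mathbb R^{d+1}$. Call a finite family of convex bodies *$k$-regular* if the following holds. Suppose that a $k$-flat $L$ is tangent to $K_i$ for all $i\in I$. For each $i\in I$ choose any $q_i\in L\cap K_i$ and any outer normal $\nu_i$ of a supporting hyperplane of $K_i$ containing $L$. Then the tensors $\nu_i\otimes\hat q_i$, $i\in I$, are linearly independent.

A strongly separated family is $k$-regular for every $k$, because the vectors $\hat q_i$ are already independent.

**Theorem B.** *Let $(K_1(t),\dots,K_m(t))$, $t\in[0,1]$, be a Hausdorff-continuous path of $k$-regular families of convex bodies, with $m$ arbitrary. There is an isotopy $H_t$ of $G$, with $H_0=\mathrm{id}$, such that for all $L,i,t$ the position of $H_t(L)$ relative to $K_i(t)$ equals the position of $L$ relative to $K_i(0)$.*

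Thus, for a strongly separated family, the common tangents are embedded in $G$ in the same way as those of small round balls. Even for hyperplanes this says more than [CDS].

Finally, none of the separation conditions in Theorem A can be dropped.

**Proposition C.** *Let $2\le m\le d$, and fix a partition of $[m]$ into two nonempty parts. There are $m$ balls in $\mathbb R^d$ for which every other bipartition is strictly separated by a hyperplane, but which have no common tangent $k$-flat for any $k\le d-1$.*

### Method

A tangent flat can have both many contact points and many supporting hyperplanes through it. Tangency is therefore expressed by the vanishing of a minimax value, which is in general neither smooth nor convex. Theorem 3.1 is an implicit function theorem for such equations.

Its proof adds the distance from a point as an extra equation and inducts on the dimension of the zero set. This device is modelled on Perelman's fibration theorem for Alexandrov spaces; see [Ka]. Quadratic regularisation and Ehresmann-type flows are standard. The idea of deforming the bodies appears in [C+].

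## 2. Three results from topology

A *closed manifold* is a compact topological manifold without boundary, possibly empty or disconnected. A *$\delta$-homeomorphism* between subsets of a metric space is a homeomorphism that moves every point by less than $\delta$.

A subset of an $N$-manifold is *cellular* if it is the intersection of closed $N$-cells $D_1,D_2,\dots$ with $D_{j+1}\subset\operatorname{int}D_j$. A continuous surjection is *cell-like* if each point preimage is homeomorphic to a cellular subset of some manifold.

**(CE) Cell-like approximation.** *A cell-like map between closed $n$-manifolds is a uniform limit of homeomorphisms.*

This is classical for $n\le2$; see [Da]. It is due to Armentrout [Ar] together with Perelman's proof of the Poincaré conjecture for $n=3$, to Quinn [Qu] for $n=4$, and to Siebenmann [S1] for $n\ge5$. The combined statement is recorded in [MMW, Theorem 4.11].

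**(DH) Completely regular maps.** *Let $p:E\to\mathcal C$ be a continuous surjection from a compact metric space onto a finite-dimensional cube, whose fibres are closed manifolds. Suppose that for every $b\in\mathcal C$ and $\delta>0$ there is a $\delta$-homeomorphism $p^{-1}(b)\to p^{-1}(b')$ for all $b'$ near $b$. Then $p$ is a trivial fibre bundle.*

This is the theorem of Dyer and Hamstrom [DH], combined with the local contractibility of the homeomorphism group of a closed manifold [Ce, EK].

**(S) Proper submersions.** *Let $E$ be a metric space and $p:E\to\mathbb R$ a proper continuous map. Suppose that every point has an open neighbourhood homeomorphic to a product $W\times\Delta$, with $p$ corresponding to the projection onto an open interval $\Delta$. Suppose that each $W$ is an open subset of a polyhedron of pure dimension $N$. Then $p$ is a trivial fibre bundle.*

This is a special case of Siebenmann [S2, Corollary 6.14]; see also [Ka, Theorem 4.4].

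## 3. An implicit function theorem for minimax values

### 3.1. Statement

Let $M$ be a connected Riemannian $N$-manifold without boundary. Let $A_1,\dots,A_m$ be smooth matrix-valued functions on $M$.

A *datum* is a tuple $\theta=(P_i,Q_i,a_i)_{i=1}^m$. Here $P_i$ and $Q_i$ are nonempty compact convex subsets of the source and target of $A_i$, and $a_i\in\mathbb R$. We topologise data using the Hausdorff metric. For $z\in M$ and $\varepsilon\ge0$ put

$$
\Phi_i(z,\varepsilon;x,y)=\langle y,A_i(z)x\rangle+\varepsilon(|x|^2-|y|^2)-a_i,
\qquad
f_i^\theta(z,\varepsilon)=\min_{x\in P_i}\max_{y\in Q_i}\Phi_i(z,\varepsilon;x,y),
$$

and let $f^\theta=(f_1^\theta,\dots,f_m^\theta)$.

Fix $(\theta,z,\varepsilon)$. Call $x\in P_i$ *optimal* if $\Phi_i(x,\cdot)\le f_i^\theta$ on $Q_i$. Call $y\in Q_i$ *optimal* if $\Phi_i(\cdot,y)\ge f^\theta_i$ on $P_i$. By the minimax theorem, both optimal sets are nonempty and convex. Their product is the set of *saddle points*, that is, of pairs $(x,y)$ satisfying

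$$
\Phi_i(x,y')\le\Phi_i(x,y)\le\Phi_i(x',y)\qquad(x'\in P_i,\ y'\in Q_i).
$$

A *Jacobian* at $(\theta,z,\varepsilon)$ is any linear map $J:T_zM\to\mathbb R^m$ of the form

$$
(Ju)_i=\langle y_i,\,dA_i(z)[u]\,x_i\rangle ,
$$

where $(x_i,y_i)$ is a saddle point of $\Phi_i$ for each $i$.

The saddle inequalities pass to limits. Hence:

> **(L)** Along a convergent sequence of triples $(\theta,z,\varepsilon)$, any choice of saddle points has a subsequence converging to a saddle point of the limit. The same holds for Jacobians, and $f^\theta(z,\varepsilon)$ is jointly continuous.

Let $U\subset M$ be open with compact closure. Call $\theta$ *admissible on $U$* if $f^\theta(\cdot,0)$ has no zero on $\partial U$ and every Jacobian at each of its zeros in $U$ is surjective. Put

$$
Z(\theta,\varepsilon)=\{z\in U:f^\theta(z,\varepsilon)=0\},\qquad Z(\theta)=Z(\theta,0).
$$

**Theorem 3.1.** *Let $n=N-m\ge0$, and let $\theta$ be admissible on $U$.*

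*(a) $Z(\theta)$ is a closed $n$-manifold.*

*(b) For every $\delta>0$, every $\theta'$ sufficiently close to $\theta$ is admissible on $U$, and there is a $\delta$-homeomorphism $Z(\theta)\to Z(\theta')$.*

Convex combinations of Jacobians are not required to be surjective.

### 3.2. Regularisation

Suppose that two functions $\Phi,\Phi'$ on the same set $P\times Q$ have saddle points $(x,y),(x',y')$ and saddle values $v,v'$. Then

$$
(\Phi'-\Phi)(x',y)\ \le\ v'-v\ \le\ (\Phi'-\Phi)(x,y'). \tag{1}
$$

Indeed, $\Phi'(x',y)\le v'\le\Phi'(x,y')$ and $\Phi(x,y')\le v\le\Phi(x',y)$.

**Lemma 3.2.** *For $\varepsilon>0$, the saddle point $(x_i,y_i)$ of $\Phi_i$ is unique. The map $f^\theta$ is $C^1$ on $M\times(0,\infty)$, with locally Lipschitz derivative. Its $z$-derivative is the Jacobian, and $\partial_\varepsilon f_i^\theta=|x_i|^2-|y_i|^2$.*

*Proof.* Drop the index $i$ and define a linear map

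$$
\Gamma(x,y)=\bigl(A(z)^Ty+2\varepsilon x,\ -A(z)x+2\varepsilon y\bigr).
$$

It satisfies $\langle\Gamma w,w\rangle=2\varepsilon|w|^2$. A saddle point $w$ satisfies $\langle\Gamma w,u-w\rangle\ge0$ for all $u\in P\times Q$.

Let $\Gamma'$ and $w'$ be the map and a saddle point for $(z',\varepsilon')$. Adding the inequalities for $w$ and $w'$ gives $\langle\Gamma w-\Gamma'w',w-w'\rangle\le0$. Therefore

$$
2\varepsilon|w-w'|\le|(\Gamma'-\Gamma)w'|.
$$

So the saddle point is unique and locally Lipschitz in $\zeta=(z,\varepsilon)$.

As $\zeta'\to\zeta$, both bounds in (1) equal $d_\zeta\Phi(\zeta;x,y)[\zeta'-\zeta]+o(|\zeta'-\zeta|)$ in local coordinates. Thus $df=d_\zeta\Phi(\zeta;x,y)$, which is locally Lipschitz. ∎

**Lemma 3.3.** *Let $S$ be an interval, and let $g:M\times S\to\mathbb R^m$ be $C^1$ with locally Lipschitz derivative. Suppose that $\eta,\sigma,\beta>0$ satisfy:*

- *$|g|>2\eta$ on $\partial U\times S$;*
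- *at each point of $\overline U\times S$ where $|g|\le2\eta$, the map $J=d_zg$ satisfies $|J^*v|\ge\sigma|v|$ for all $v$;*
- *$|\partial_sg|\le\beta$ on $\overline U\times S$.*

*Then there is a flow of homeomorphisms $h_{s,s'}$ of $M$, for $s,s'\in S$, which is the identity outside $U$ and has speed at most $\beta/\sigma$. For $z\in U$, if the function $s'\mapsto g(h_{s,s'}(z),s')$ has norm less than $\eta$ at one time, then it is constant.*

*Proof.* Choose a smooth $\chi:\mathbb R^m\to[0,1]$ that equals $1$ on $\{|v|\le\eta\}$ and is supported in $\{|v|<2\eta\}$. Define

$$
X=-\chi(g)\,J^*(JJ^*)^{-1}\partial_sg
$$

where $z\in U$ and $|g|<2\eta$, and put $X=0$ elsewhere. This time-dependent vector field is locally Lipschitz and has norm at most $\beta/\sigma$. Over each compact time interval it has compact support in $U$. So its flow exists for all times in $S$.

Along a trajectory in $U$ we have $\frac{d}{ds}g=(1-\chi(g))\partial_sg$. Thus the set of times at which $g$ takes a given value of norm less than $\eta$ is both open and closed. ∎

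**Lemma 3.4.** *Let $\theta$ be admissible on $U$. There are constants $C,\varepsilon_0>0$ and a neighbourhood $\mathcal N$ of $\theta$, consisting of admissible data, such that the following hold for $0<\varepsilon\le\varepsilon_0$.*

*(i) For $\theta'\in\mathcal N$, the set $Z(\theta',\varepsilon)$ is a closed $n$-manifold. There is a cell-like map $Z(\theta',\varepsilon)\to Z(\theta')$ moving points by at most $C\varepsilon$.*

*(ii) For fixed $\varepsilon$ and $\delta>0$, and all $\theta'$ sufficiently close to $\theta$, there is a $\delta$-homeomorphism $Z(\theta,\varepsilon)\to Z(\theta',\varepsilon)$.*

*Proof.* There are a bounded neighbourhood $\mathcal N$ and constants $\varepsilon_0,\eta,\sigma>0$ with the following property. If $\theta'\in\mathcal N$, $0\le\varepsilon\le\varepsilon_0$, $z\in\overline U$ and $|f^{\theta'}(z,\varepsilon)|\le2\eta$, then $z\in U$ and every Jacobian there satisfies $|J^*v|\ge\sigma|v|$. Otherwise, compactness and (L) would produce a zero of $f^\theta(\cdot,0)$ that contradicts admissibility.

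In particular, all data in $\mathcal N$ are admissible. By Lemma 3.2 and the ordinary implicit function theorem, $Z(\theta',\varepsilon)$ is a closed $n$-manifold for $0<\varepsilon\le\varepsilon_0$.

(i) By Lemma 3.2, $|\partial_\varepsilon f^{\theta'}|$ has a bound $\beta>0$ that is uniform over $\mathcal N$. Apply Lemma 3.3 to $g=f^{\theta'}$ and $S=(0,\varepsilon]$. Put $C=\beta/\sigma$ and $h_s=h_{\varepsilon,s}$. Then

$$
\operatorname{dist}(h_s(z),h_{s'}(z))\le C|s-s'|.
$$

Since $\overline U$ is compact, $h_s$ converges uniformly as $s\to0$ to a continuous map $h:M\to M$. This map is the identity outside $U$, sends $\overline U$ into itself, and satisfies $\operatorname{dist}(h_s(z),h(z))\le Cs$.

Fix $q\in M$. For small $s$, the set $D_s=h_s^{-1}(\overline B(q,2Cs))$ is a closed $N$-cell. If $s'<s$, then $D_{s'}\subset\operatorname{int}D_s$, because $2Cs'+C(s-s')<2Cs$. Also $\bigcap_sD_s=h^{-1}(q)$. So every point preimage of $h$ is nonempty and cellular.

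It remains to check that $h^{-1}(Z(\theta'))=Z(\theta',\varepsilon)$. If $z\in Z(\theta',\varepsilon)$, then $g(h_s(z),s)=0$ for all $s$, and so $h(z)\in Z(\theta')$. Conversely, if $h(z)\in Z(\theta')$, then $z\in U$ and $g(h_s(z),s)\to0$. By Lemma 3.3 this function of $s$ is constant, so $g(z,\varepsilon)=0$. The restriction of $h$ is the required map.

(ii) By (L) and the uniqueness of saddle points, $f^{\theta'}(\cdot,\varepsilon)\to f^\theta(\cdot,\varepsilon)$ in $C^1(\overline U)$ as $\theta'\to\theta$. For $\theta'$ close to $\theta$, Lemma 3.3 therefore applies to

$$
g(z,s)=(1-s)f^\theta(z,\varepsilon)+sf^{\theta'}(z,\varepsilon),\qquad s\in[0,1],
$$

with constants $\eta/2$, $\sigma/2$, and a bound on $|\partial_s g|$ that tends to $0$ as $\theta'\to\theta$. The map $h_{0,1}$ restricts to the required homeomorphism. ∎

**Corollary 3.5.** *For a given $n$, if Theorem 3.1(a) holds for all admissible data, then so does Theorem 3.1(b).*

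*Proof.* Fix $0<\varepsilon\le\varepsilon_0$ with $C\varepsilon<\delta/3$. By (a), the maps in Lemma 3.4(i) are cell-like maps between closed $n$-manifolds. By (CE), they can be replaced by $\delta/3$-homeomorphisms. Together with Lemma 3.4(ii), this gives a chain of three $\delta/3$-homeomorphisms

$$
Z(\theta)\to Z(\theta,\varepsilon)\to Z(\theta',\varepsilon)\to Z(\theta').\qquad ∎
$$

### 3.3. Small spheres around a zero

Let $\theta$ be admissible and let $p\in Z(\theta)$. Use coordinates $z\in\mathbb R^N$ on a ball in $U$, with $p=0$. Throughout this subsection $\varepsilon=0$.

Choose saddle points $(x_i^0,y_i^0)$ at $z=0$. For $t\in[0,1]$ define $\theta_t=(P_{i,t},Q_{i,t},a_i)_i$ by

$$
P_{i,t}=(1-t)x_i^0+tP_i,\qquad Q_{i,t}=(1-t)y_i^0+tQ_i .
$$

These sets increase with $t$, and $\theta_1=\theta$. The pairs $(x_i^0,y_i^0)$ remain saddle points at $z=0$. So $f^{\theta_t}(0)=0$ for all $t$.

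Let $P_i^*,Q_i^*$ be the optimal sets for $\theta$ at $z=0$. We claim that

$$
\text{the optimal sets for $\theta_t$ at $z=0$ are }\ P_i^*\cap P_{i,t}\ \text{ and }\ Q_i^*\cap Q_{i,t}. \tag{2}
$$

Points of these intersections are clearly optimal, and the case $t=0$ is trivial. Let $t>0$, let $x$ be optimal for $\theta_t$, and let $y\in Q_i$. Since $\Phi_i$ is affine in $y$,

$$
0\ge\Phi_i\bigl(x,(1-t)y_i^0+ty\bigr)=(1-t)\Phi_i(x,y_i^0)+t\Phi_i(x,y)\ge t\Phi_i(x,y).
$$

Hence $x\in P_i^*$. The argument for $Q_i^*$ is symmetric. This proves (2).

**Lemma 3.6.** *There is $r_0>0$ with the following property. If $t\in[0,1]$, $0<|z|\le r_0$, $f^{\theta_t}(z)=0$, and $J$ is a Jacobian for $\theta_t$ at $z$, then $v\mapsto(Jv,\langle z,v\rangle)$ maps $\mathbb R^N$ onto $\mathbb R^{m+1}$.*

*Proof.* Suppose that there are counterexamples $(t_j,z_j,J_j)$ with $z_j\to0$. Pass to a subsequence such that $t_j\to t$, $z_j/|z_j|\to u$, and the saddle points defining $J_j$ converge. By (L), their limits are saddle points for $\theta_t$ at $0$. By (2), they are also saddle points for $\theta$ at $0$. Thus $J=\lim J_j$ is surjective.

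We show that $Ju=0$. Fix an index $i$ and omit it. Write $(x_j,y_j)\to(x,y)$ for the chosen saddle points. Put $\lambda_j=\min(1,t_j/t)$ if $t>0$, and $\lambda_j=1$ if $t=0$. Define

$$
x_j'=x^0+\lambda_j(x-x^0),\qquad y_j'=y^0+\lambda_j(y-y^0).
$$

Then $(x_j',y_j')\to(x,y)$. By convexity, $x_j'\in P^*\cap P_{t_j}$ and $y'_j\in Q^*\cap Q_{t_j}$. So, by (2), $(x_j',y_j')$ is a saddle point for $\theta_{t_j}$ at $0$.

Apply (1) on $P_{t_j}\times Q_{t_j}$ at the two points $0$ and $z_j$. Both saddle values are zero, so

$$
\langle y_j',(A(z_j)-A(0))x_j\rangle\ \le\ 0\ \le\ \langle y_j,(A(z_j)-A(0))x_j'\rangle .
$$

After division by $|z_j|$, both outer terms tend to $\langle y,dA(0)[u]x\rangle=(Ju)_i$. Hence $Ju=0$.

Since $J$ is surjective, $Ju=0$ and $|u|=1$, the map $v\mapsto(Jv,\langle u,v\rangle)$ is surjective. It is the limit of the non-surjective maps $v\mapsto(J_jv,\langle z_j/|z_j|,v\rangle)$. This is a contradiction. ∎

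### 3.4. Proof of Theorem 3.1

We induct on $n$, simultaneously for all $M$, $m$, $A_i$, $U$ and $\theta$. By Corollary 3.5 it suffices to prove (a).

If $n=0$, Lemma 3.4(i) shows that $Z(\theta)$ is the image of a finite set, so it is finite.

Let $n\ge1$. The set $Z(\theta)$ is compact. Fix $p\in Z(\theta)$ and use the notation of §3.3, taking the closed ball of radius $r_0$ inside the coordinate ball. For $t\in[0,1]$ and $0<r<r_0$, add to $\theta_t$ the equation $|z|^2-r^2=0$. This equation has the required form, with

$$
A_{m+1}(z)=(|z|^2),\qquad P_{m+1}=Q_{m+1}=\{1\},\qquad a_{m+1}=r^2.
$$

By Lemma 3.6, the enlarged datum is admissible on $\{|z|<r_0\}$. It depends continuously on $(t,r)$, and its zero set is

$$
\Lambda(t,r)=\{z:\ f^{\theta_t}(z)=0,\ |z|=r\}.
$$

By induction, each $\Lambda(t,r)$ is a closed $(n-1)$-manifold, and its homeomorphism type is locally constant in $(t,r)$. The type is therefore constant on $[0,1]\times(0,r_0)$.

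For $t=0$, the sets $P_{i,0}$ and $Q_{i,0}$ are points. So $f^{\theta_0}$ is smooth and has surjective derivative at $0$. Near $0$ its zero set is a smooth $n$-manifold, on which $|z|^2$ has a nondegenerate minimum at $0$. By the Morse lemma, $\Lambda(0,r)\cong S^{n-1}$ for small $r$. Hence $\Lambda(1,r)\cong S^{n-1}$ for all $0<r<r_0$.

By part (b) in dimension $n-1$, the map $z\mapsto|z|$ on $Z(\theta)\cap\{|z|<r_0\}$ satisfies the hypotheses of (DH) over every compact subinterval of $(0,r_0)$. Glue trivialisations successively over the intervals $[2^{-j-1}r_0,2^{-j}r_0]$, $j\ge1$. This gives a homeomorphism

$$
\psi:S^{n-1}\times(0,r_0/2]\to Z(\theta)\cap\{0<|z|\le r_0/2\},\qquad|\psi(u,r)|=r .
$$

The map given by $ru\mapsto\psi(u,r)$ and $0\mapsto p$ is a homeomorphism from a closed $n$-ball onto a neighbourhood of $p$ in $Z(\theta)$. It sends the centre to $p$. This proves (a). ∎

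## 4. Proof of Theorem B

Put $N=\dim G$. Extend the path to $t\in\mathbb R$ by making it constant for $t\le0$ and for $t\ge1$. Choose $R$ so that every $K_i(t)$ lies in the ball of radius $R-1$ about the origin. Let $B$ be the closed ball of radius $R$ about the origin, and let

$$
U=\{L\in G:\operatorname{dist}(0,L)<R\}.
$$

Then $\overline U$ is a disc bundle over a Grassmannian, hence a compact manifold with boundary. Flats in $\partial U$ miss all the bodies.

### 4.1. Tangency as a minimax equation

Let $p_L$ be the orthogonal projection onto the flat $L$. Let $A(L)$ be the $(d+1)\times(d+1)$ matrix with $A(L)\hat x=\widehat{p_L(x)}$. It depends smoothly on $L$. Identify $\ell\in\mathbb R^{d+1}$ with the affine function $x\mapsto\langle\ell,\hat x\rangle$.

For a convex body $K\subset\operatorname{int}B$ with centroid $o$, put

$$
P=B\times\{1\},\qquad Q(K)=\{\ell:\ \ell\le0\text{ on }K,\ \ell(o)=-1\}.
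$$

The members of $Q(K)$ are the functions $\langle v,x-o\rangle-1$ with $v$ in the polar body $(K-o)^\circ$. So $Q(K)$ is compact and convex, and it depends continuously on $K$. The function $\max_{\ell\in Q(K)}\ell$ is negative in the interior of $K$, zero on $\partial K$, and positive outside $K$.

Since $L\cap B\subset p_L(B)\subset L$, the value

$$
f_K(L)=\min_{\hat x\in P}\ \max_{\ell\in Q(K)}\langle\ell,A(L)\hat x\rangle
$$

is negative, zero or positive according as $L$ cuts, is tangent to, or misses $K$.

Suppose that $f_K(L)=0$ and that $(\hat x,\ell)$ is a saddle point. Optimality of $\hat x$ says that $q=p_L(x)$ lies in $L\cap K$. Optimality of $\ell$ gives $\ell\ge0$ on $L\cap B$, which is a neighbourhood of $q$ in $L$. Since $\ell(q)\le0$, the function $\ell$ vanishes on $L$. Since $\ell(o)=-1$, its gradient $\nu$ is nonzero. Thus $\nu$ is an outer normal of a supporting hyperplane of $K$ containing $L$.

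Let $V$ be the linear subspace orthogonal to $L$. The flats near $L$ are the graphs $L_\alpha=\{q'+\alpha(q'):q'\in L\}$ of affine maps $\alpha:L\to V$, and these maps form a chart of $G$. We can write $p_{L_{s\alpha}}(x)=q_s+s\alpha(q_s)$, where $q_s\in L$ and $q_s\to q$ as $s\to0$. Hence

$$
\frac{d}{ds}\Big|_{s=0}\ell\bigl(p_{L_{s\alpha}}(x)\bigr)=\langle\nu,\alpha(q)\rangle. \tag{3}
$$

Now suppose that $q_i\in L$ and $\nu_i\in V$, and that the tensors $\nu_i\otimes\hat q_i$ are independent. Then an affine map $\tilde\alpha:\mathbb R^d\to\mathbb R^d$ can be chosen with arbitrary prescribed values $\langle\nu_i,\tilde\alpha(q_i)\rangle$. Restricting $\tilde\alpha$ to $L$ and projecting it to $V$ does not change these values. By (3), we obtain:

> **(R)** For a $k$-regular family in the ball of radius $R-1$ and any nonempty $I\subseteq[m]$, the datum $(P,Q(K_i),0)_{i\in I}$, with $A_i=A$, is admissible on $U$.

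### 4.2. Local product charts

Write $f_i(L,t)=f_{K_i(t)}(L)$.

**Lemma 4.1.** *Suppose that $I=\{i:f_i(L_0,t_0)=0\}$ is nonempty. There are $\eta>0$ and an open embedding*

$$
\varphi:\mathbb R^{N-|I|}\times(-\eta,\eta)^I\times(t_0-\eta,t_0+\eta)\to U\times\mathbb R
$$

*that preserves the coordinate $t$ and sends $(0,0,t_0)$ to $(L_0,t_0)$. It satisfies $f_i(\varphi(b,a,t))=a_i$ for $i\in I$, and no other $f_j$ vanishes on its image.*

*Proof.* Consider the data $\theta(a,t)=(P,Q(K_i(t)),a_i)_{i\in I}$. By (R), $\theta(0,t_0)$ is admissible. Its zero set contains $L_0$, so $|I|\le N$. By Theorem 3.1, there is a closed cube $\mathcal C$ centred at $(0,t_0)$ on which all these data are admissible and have nonempty zero sets.

Consider the map $(L,t)\mapsto((f_i(L,t))_{i\in I},t)$ on $\overline U\times\mathbb R$. The preimage of $\mathcal C$ is compact, and the fibre over $(a,t)\in\mathcal C$ is $Z(\theta(a,t))\times\{t\}$. By Theorem 3.1 and (DH), the map is a trivial bundle over $\mathcal C$ whose fibre is a closed $(N-|I|)$-manifold.

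The preimage of the interior of $\mathcal C$ is open in $U\times\mathbb R$. Restrict the trivialisation to a small Euclidean neighbourhood of $L_0$ in the fibre and to a small open cube about $(0,t_0)$. ∎

### 4.3. The isotopy

Let $\Sigma_t\subset U$ be the set of flats tangent to at least one $K_i(t)$. To make $\Sigma_t$ topologically recognisable, we attach a cylinder along it. Define

$$
E_t=(\overline U\times\{0\})\cup(\Sigma_t\times[0,1]),\qquad E=\bigcup_{t\in\mathbb R}E_t\times\{t\}.
$$

The set $E$ is closed in $\overline U\times[0,1]\times\mathbb R$, so the projection $E\to\mathbb R$ is proper.

We check the remaining hypothesis of (S). Near a point lying over $L_0\in\Sigma_{t_0}$, Lemma 4.1 gives a product neighbourhood with

$$
W=\Bigl\{(b,a,s)\in\mathbb R^{N-|I|}\times(-\eta,\eta)^I\times[0,1]:\ s=0\ \text{ or }\ \prod_{i\in I}a_i=0\Bigr\}.
$$

This is an open subset of a polyhedron of pure dimension $N$. Near any other point we can take $W$ to be a small coordinate neighbourhood in $\overline U$. By (S), there is a trivialisation. It gives homeomorphisms $\Psi_t:E_0\to E_t$ depending continuously on $t$, with $\Psi_0=\mathrm{id}$.

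Call a point of $E_t$ *Euclidean* if it has an open neighbourhood in $E_t$ homeomorphic to $\mathbb R^N$. All points of $O_t=(U\setminus\Sigma_t)\times\{0\}$ are Euclidean, and points of $\partial U\times\{0\}$ are not. Points of $\Sigma_t\times\{0\}$ are not Euclidean either. Otherwise, by invariance of domain, $U\times\{0\}$ would be a neighbourhood of such a point in $E_t$, which the attached cylinder prevents.

For a Euclidean point $e\in E_0$, write $\Psi_t(e)=(L_t,s_t)$. At each time exactly one of the conditions $s_t=0$ and $L_t\in\Sigma_t$ holds. Both conditions are closed in $t$, so the same one holds at all times. It follows that $\Psi_t(O_0)=O_t$. Moreover, for $e\in O_0$ each $f_i(L_t,t)$ is never zero, so it has constant sign.

Identify $\overline U$ with $\overline U\times\{0\}$. By Lemma 4.1, $O_t$ is dense in $\overline U$. The same lemma shows that, within $\overline U$,

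$$
\{f_i(\cdot,t)\le0\}=\overline{O_t\cap\{f_i(\cdot,t)<0\}},\qquad
\{f_i(\cdot,t)\ge0\}=\overline{O_t\cap\{f_i(\cdot,t)>0\}}.
$$

Hence $\Psi_t$ restricts to an isotopy of $\overline U$, and so of $U$, that preserves the sign ($-$, $0$ or $+$) of every $f_i$.

Finally, translating flats radially gives a homeomorphism $U\to G$ that fixes every flat at distance at most $R-1$ from the origin. All other flats miss all the bodies, so this homeomorphism preserves positions. Conjugating $\Psi_t|_U$ by it gives $H_t$. ∎

## 5. Proof of Theorem A

**Reduction to balls.** Choose $o_i\in\operatorname{int}K_i$, and take $r>0$ small enough that $\overline B(o_i,r)\subset K_i$ for all $i$. The bodies

$$
K_i(t)=(1-t)K_i+t\,\overline B(o_i,r)
$$

are contained in $K_i$. They are therefore strongly separated, hence $k$-regular, and Theorem B applies.

If $k=d-1$ and $L$ is a common tangent, then $H_t(L)$ never contains any $o_i$, since $o_i\in\operatorname{int}K_i(t)$. So the partition of the bodies into two sides does not depend on $t$. It thus suffices to prove Theorem A for the balls $\overline B(o_i,r)$, with $r$ as small as we wish.

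**The case of small balls.** Put $c=d-k$ and $e=d-m+1$, so that $c\le e$. Choose Euclidean coordinates $\mathbb R^d=\mathbb R^{m-1}\times\mathbb R^e$ in which $o_1,\dots,o_m$ form an affine basis of the first factor.

Every $k$-flat has the form

$$
L=\{(x',x''):Xx'+Yx''=b\},\qquad XX^T+YY^T=I_c ,
$$

where $X$ is a $c\times(m-1)$ matrix, $Y$ is a $c\times e$ matrix, and $b\in\mathbb R^c$. The space $G$ is the quotient of the space of such triples $(X,Y,b)$ by left multiplication by $O(c)$.

Put $u_i=(b-Xo_i)/r\in\mathbb R^c$. Then $\operatorname{dist}(o_i,L)=r|u_i|$. So $L$ meets the $i$th ball if and only if $|u_i|\le1$, and it is tangent to that ball if and only if $|u_i|=1$.

Since the $o_i$ form an affine basis, $(X,b)\mapsto(ru_1,\dots,ru_m)$ is a linear isomorphism that does not depend on $r$. For small $r$, the conditions $|u_i|\le1$ therefore force $\|X\|\le\frac12$. For such $X$, the solutions $Y$ of $XX^T+YY^T=I_c$ correspond bijectively to the $c\times e$ matrices

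$$
F=(I_c-XX^T)^{-1/2}\,Y\qquad\text{with}\qquad FF^T=I_c .
$$

Thus $(X,Y,b)\mapsto(F,u_1,\dots,u_m)$ is a homeomorphism from the triples representing transversals onto

$$
\{F:FF^T=I_c\}\times(D^c)^m .
$$

It commutes with left multiplication by $O(c)$. The map

$$
(F,u_1,\dots,u_m)\longmapsto(\operatorname{im}F^T,\ F^Tu_1,\dots,F^Tu_m)
$$

is a continuous surjection from this compact space onto $\mathcal M$, and its fibres are the $O(c)$-orbits. It therefore identifies the orbit space with $\mathcal M$.

We have $|w_i|=|F^Tu_i|=|u_i|$, which gives the assertion about tangency. If $c=1$ and $L$ is a common tangent, then $u_i=\pm1$ records the side of $L$ containing $o_i$, and $w_i=w_j$ exactly when $u_i=u_j$. ∎

## 6. Proof of Proposition C

Choose numbers $\lambda_i$ with sum zero that are positive on one part of the partition and negative on the other. Take affinely independent points $o_1,\dots,o_{m-1}$, and define $o_m$ by $\sum_i\lambda_io_i=0$. Up to scale, $\lambda$ is the only affine dependence among the $o_i$.

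For every other bipartition, the convex hulls of the two sets of points are therefore disjoint. So these bipartitions remain strictly separated when each $o_i$ is replaced by a ball of sufficiently small radius $r_i$. Choose such radii with

$$
|\lambda_1|r_1>\sum_{i>1}|\lambda_i|r_i .
$$

If $L$ were a common tangent flat, the vectors $v_i=p_L(o_i)-o_i$ would have lengths $r_i$. Since $p_L$ is affine, they would satisfy $\sum_i\lambda_iv_i=0$. This contradicts the triangle inequality. ∎
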